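\documentclass[aps,fleqn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\proj}[1]{\vert #1 \rangle \langle #1 \vert}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Optimal Quantum Axes for Relative States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two unknown pure states of dimension $d$ are encoded in $N$ and $M$ qudits, and their overlap is to be estimated. We minimise the mean variance over the encodings as well as the measurement, and obtain its asymptotic value with the sharp constant, uniformly in $d$. Against a reference made of identical copies, identical copies are exactly the best encoding for $N\le(d^2-5d+2)/2$. Entangled encodings do better beyond $N\sim d^2/2$. We also explain why parallel and antiparallel qubits give the same variance against a parallel reference.
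\end{abstract}

\maketitle

\section{Introduction}

A direction can only be measured with respect to another direction. When both are carried by a few quantum particles, the accuracy with which they can be compared depends on two choices: the measurement, and the way in which the particles represent the directions. The first choice is well understood for identically prepared particles. Here we optimise both.

Bartlett, Rudolph and Spekkens found the optimal measurement of the angle between two spin coherent states \cite{brs}. Gisin and Iblisdir computed the least mean variance with which the overlap of two qubit states can be estimated from $N$ and $M$ copies \cite{gi}. Fanizza et al.\ solved that problem in every dimension $d$, with the result \cite{fanizza}
\begin{equation}\label{eq:copies}
\Delta^{\rm copies}=\frac{(d-1)(d+N+M)}{d(d+1)(d+N)(d+M)} .
\end{equation}
Ref.~\cite{gi} also observed numerically that an antiparallel pair of qubits performs as well as a parallel pair, and asked why. General encodings, called quantum axes, were considered in Refs.~\cite{lsb,bim}. These works use a fidelity as figure of merit, and find the best axis made of two spins when the other axis consists of parallel spins.

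More is known about the estimation of a single state. Antiparallel spins indicate a direction better than parallel ones \cite{gp}, and suitable entangled states of $N$ spins reach an infidelity of order $N^{-2}$ \cite{bagan,peres}. Chen constructed states of $N$ qudits with infidelity $O(d^3/(N(N+d^2)))$ \cite{chen}. Estimating each axis separately in this way already gives a variance $O(N^{-2}+M^{-2})$ at fixed $d$. This does not tell us what the best axes achieve when they are measured jointly. The lower bounds of Refs.~\cite{tw,elz} on amplitude estimation without inverse queries concern worst-case query complexity up to constant factors, and do not answer this question either.

We will show that, for arbitrary axes and arbitrary joint measurements, the least mean variance is
\begin{equation}\label{eq:main}
\Delta^{\rm opt}=(1+o(1))\,\frac{d-1}{d^2(d+1)}\,\big[E(N)+E(M)\big],
\end{equation}
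as $\min\{N,M\}/d\to\infty$, uniformly in $d\ge2$, where
\begin{equation}\label{eq:E}
E(N)=
\begin{cases}
\dfrac{d}{N+d}, & N\le N_0:=\dfrac{d^2-5d+2}{2},\\[3mm]
\dfrac{8\,d\,j_{d-2}^2}{(2N+d^2)^2}, & N>N_0 .
\end{cases}
\end{equation}
Here $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. The first line of (\ref{eq:E}) comes from an exact statement: no axis of at most $N_0$ qudits improves on (\ref{eq:copies}) when the other axis consists of identical copies.

Section \ref{sec:rel} treats in turn (i) the variance for two given axes, (ii) antiparallel qubits, (iii) the best axis of a given size, and (iv) the resulting minimal variance. We conclude in Section \ref{sec:concl}. The longer proofs are in the appendices.

\section{Relative state measurements with arbitrary axes}\label{sec:rel}

\subsection{Each state is represented by a given quantum axis}

Fix a unit vector $\psi_0\in\C^d$ and put $n=d-1$. An \emph{axis} of size $N$ is a unit vector $\Phi\in(\C^d)^{\otimes N}\otimes\mathcal K$, where $\mathcal K$ is a finite-dimensional ancilla. The state $\psi=U\psi_0$ is represented by
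\[
\Phi(U)=(U^{\otimes N}\otimes\one)\Phi .
\]
Identical copies correspond to $\Phi=\psi_0^{\otimes N}$, and mixed axes are covered by purification. In general, preparing $\Phi(U)$ takes $N$ parallel uses of $U$, and cannot be done from copies of $\psi$.

We are given $\Phi(U)\otimes\Phi'(V)$, where $\Phi$ and $\Phi'$ have sizes $N$ and $M$, and $U,V\in\mathrm U(d)$ are independent and Haar distributed. We have to guess $c=|\bra{\psi_0}U^\dagger V\ket{\psi_0}|^2$. Let $\Delta(\Phi,\Phi')$ be the mean variance, that is, the mean squared error, of the best POVM. Let $\Delta^{\rm opt}$ be its infimum over all axes of these sizes. The prior variance of $c$ is
\[
\Delta_0=\frac{d-1}{d^2(d+1)} .
\]

We use Personick's theorem \cite{personick}. Let $\rho$ be a random state and $y$ a real random variable. Put $\Gamma_0=\E\rho$ and $\Gamma_1=\E\,y\rho$. The best estimate of $y$ is obtained by measuring an observable $L$ with $\Gamma_0L+L\Gamma_0=2\Gamma_1$. Its mean squared error is
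\begin{equation}\label{eq:personick}
\min_L\E\tr\rho(L-y)^2=\E y^2-\sum_{\alpha,\alpha'}\frac{2\,\|P_\alpha\Gamma_1P_{\alpha'}\|_2^2}{\alpha+\alpha'},
\end{equation}
where $\Gamma_0=\sum\alpha P_\alpha$ is any decomposition into orthogonal projectors with $\alpha>0$.

Let $T_0=\one/\sqrt d,T_1,\dots,T_{d^2-1}$ be an orthonormal basis of Hermitian matrices, and set $h_a(U)=\bra\psi T_a\ket\psi$. For $a\ge1$, the variables $y_a=\sqrt{d(d+1)}\,h_a$ are centred and orthonormal, and
\begin{equation}\label{eq:cdecomp}
\frac{c-1/d}{\sqrt{\Delta_0}}=\frac1{\sqrt{d^2-1}}\sum_{a\ge1}y_a(U)\,y_a(V).
\end{equation}
We call the least mean squared error for estimating $y_a$ from $\Phi(U)$ the \emph{noise} $\ve(\Phi)$ of the axis.

Let $A_0=\E\proj{\Phi(U)}$ and $A_a=\E\,y_a\proj{\Phi(U)}$. The spectral projectors $P_\alpha$ of $A_0$ commute with $U^{\otimes N}$, while the $A_a$ transform in the adjoint representation. By Schur's lemma,
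\begin{equation}\label{eq:w}
\tr(P_\alpha A_aP_{\alpha'}A_b)=\delta_{ab}\,w(\alpha,\alpha'),\qquad w(\alpha,\alpha')=w(\alpha',\alpha)\ge0 .
\end{equation}
In particular, the noise does not depend on $a$. The block matrix with entries $A_0,A_a,A_a,\E\,y_a^2\proj{\Phi(U)}$ is positive. Hence
\[
\sum_{\alpha,\alpha'}w(\alpha,\alpha')\frac{\alpha+\alpha'}{2\alpha\alpha'}=\tr(A_aA_0^{-1}A_a)\le1 .
\]
We can therefore define a symmetric random variable $u$ as follows. Each ordered pair $(\alpha,\alpha')$ contributes the value $(\alpha-\alpha')/(\alpha+\alpha')$, with probability $w(\alpha,\alpha')(\alpha+\alpha')/(2\alpha\alpha')$. The remaining probability is split equally between $\pm1$. Equation (\ref{eq:personick}) then reads $\ve(\Phi)=\E u^2$.

Let $v$ be the corresponding variable for $\Phi'$, independent of $u$, and denote the eigenvalues for $\Phi'$ by $\beta$. We insert (\ref{eq:cdecomp}) and (\ref{eq:w}) into (\ref{eq:personick}), and use $2(\alpha\beta+\alpha'\beta')=(\alpha+\alpha')(\beta+\beta')(1+uv)$. This gives the exact variance for any two axes:
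\begin{equation}\label{eq:exact}
\frac{\Delta(\Phi,\Phi')}{\Delta_0}=1-\E\frac{(1-u^2)(1-v^2)}{1+uv}=1-\E\frac{(1-u^2)(1-v^2)}{1-u^2v^2}.
\end{equation}
The second equality follows from the symmetry of $u$. The fractions are read as $0$ when $u^2=1$ or $v^2=1$.

The last fraction is at least $(1-u^2)(1-v^2)$. It is also concave in $u^2$ and in $v^2$ separately, so that Jensen's inequality can be applied twice. Writing $\ve,\ve'$ for the two noises, we obtain
\begin{equation}\label{eq:sandwich}
\frac{\ve+\ve'-2\ve\ve'}{1-\ve\ve'}\;\le\;\frac{\Delta(\Phi,\Phi')}{\Delta_0}\;\le\;\ve+\ve'-\ve\ve' .
\end{equation}
Both bounds are nondecreasing in $\ve$ and $\ve'$. The ratio of the upper to the lower bound is
\begin{equation}\label{eq:ratio}
1+\Big[\frac1{\ve(1-\ve')}+\frac1{\ve'(1-\ve)}\Big]^{-1}\le1+\min\Big\{\ve,\ve',\frac18\Big\}.
\end{equation}
Thus the two axes can be optimised separately, up to a small and explicit factor.

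If $\Phi'$ consists of identical copies, its average state has a single nonzero eigenvalue. Then $v^2\in\{0,1\}$, and the upper bound in (\ref{eq:sandwich}) is an \emph{equality}. The noise of $N$ copies is $d/(N+d)$ (Appendix \ref{app:upper}), and we recover (\ref{eq:copies}).

\subsection{One state is represented by antiparallel qubits}

Let $d=2$, and represent the Bloch vector $\vec r$ by $\rho(\vec r)=\bigotimes_{i=1}^N\frac12(\one+s_i\,\vec r\cdot\vec\sigma)$, with arbitrary signs $s_i=\pm1$. Put $S=\sum_is_i\sigma_z^{(i)}$, and consider the vector field $\xi=\vec e_z-r_z\vec r$ on the sphere. Its divergence is $-2r_z$. Differentiating one factor at a time, we find
\[
\partial_\xi\rho=\tfrac12(S\rho+\rho S)-Nr_z\rho .
\]
An integration by parts gives $\frac12(SA_0+A_0S)=(N+2)\,\E\,r_z\rho$. The optimal observable for $r_z$ is therefore $S/(N+2)$. Since $\tr S\rho=Nr_z$, the noise is $2/(N+2)$, whatever the signs. Against $M$ parallel qubits, every pattern of signs gives exactly
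\[
\Delta=\frac{N+M+2}{6(N+2)(M+2)} .
\]
This explains the observation of Ref.~\cite{gi}, where $N=2$, $M=1$ and $\Delta=5/72$. A parallel reference only probes the noise of the other axis. That noise is attained by measuring each qubit along the same direction, and such a measurement is indifferent to known spin flips.

The equality fails for other references. For an antiparallel pair, $A_0$ has the eigenvalue $1/2$ on the singlet and $1/6$ on the triplet. The operator $\E\,r_z\rho=(\sigma_z\otimes\one-\one\otimes\sigma_z)/12$ only couples these two subspaces, so $u^2\in\{1/4,1\}$. As $\ve=1/2$, the value $1/4$ has probability $2/3$. By (\ref{eq:exact}), two antiparallel pairs give $\Delta=11/180$, less than the value $1/16$ for two parallel pairs.

\subsection{The best axis made of $N$ qudits}

Let $\ve_N$ be the least noise of an axis of size $N$. It can be expressed through a random walk. Fix integers $\mu_1\ge\dots\ge\mu_n\ge0$, and consider the integer vectors $\lambda$ that interlace them:
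\[
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_n\ge\lambda_d .
\]
The last entry may be negative. With $\ell_i=\lambda_i+d-i$ and $r_k=\mu_k+n-k$, define
\begin{equation}\label{eq:ppm}
p_i^+(\lambda)=\frac{\prod_k(\ell_i-r_k)}{\prod_{j\ne i}(\ell_i-\ell_j)},\qquad
p_i^-(\lambda)=\frac{\prod_k(\ell_i-r_k-1)}{\prod_{j\ne i}(\ell_i-\ell_j)} .
\end{equation}
These are probability distributions over $i=1,\dots,d$. One step of the walk goes up from $\lambda$ to $\nu=\lambda+e_i$ with probability $p_i^+(\lambda)$, and then down to $\nu-e_j$ with probability $p_j^-(\nu)$. Let $Q_\mu(\lambda,\lambda')$ be its transition matrix.

Call $\lambda$ \emph{admissible} if $\lambda_d\ge0$ and $|\lambda|:=\sum_i\lambda_i=N$. For a distribution $P$ on the admissible $\lambda$, put $J(\lambda,\lambda')=P(\lambda)Q_\mu(\lambda,\lambda')$ and
\begin{equation}\label{eq:I}
\cI_\mu(P)=\sum_{\{\lambda,\lambda'\}}\frac{[J(\lambda,\lambda')-J(\lambda',\lambda)]^2}{J(\lambda,\lambda')+J(\lambda',\lambda)}
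=\max_\theta\sum_{\lambda,\lambda'}J(\lambda,\lambda')\big[2\theta(\lambda,\lambda')-\theta(\lambda,\lambda')^2\big].
\end{equation}
The first sum runs over unordered pairs, admissible or not, with $0/0=0$. The maximum is over real antisymmetric $\theta$. We prove in Appendix \ref{app:walk} that, for all $N$ and $d$,
\begin{equation}\label{eq:variational}
\ve_N=\frac dn\,\min_{\mu,P}\,\cI_\mu(P).
\end{equation}

The minimisation is carried out in Appendices \ref{app:lower}--\ref{app:upper}. The result is
\begin{align}
\ve_N&=\frac d{N+d} &&\text{if }N\le N_0,\label{eq:small}\\
\ve_N&=(1+o(1))\,\frac{8\,d\,j_{d-2}^2}{(2N+d^2)^2} &&\text{if }N>N_0,\label{eq:large}
\end{align}
where the $o(1)$ tends to zero as $N\to\infty$, uniformly in $d$. To prove this uniformity, it is enough to treat sequences along which $d$ is constant and sequences along which $d\to\infty$. In the second case $j_{d-2}/d\to1$. The lower bounds are in Appendix \ref{app:lower} for (\ref{eq:small}) and for $d\to\infty$, and in Appendix \ref{app:fixed} for constant $d$. The matching axes are in Appendix \ref{app:upper}.

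These axes have $\mu=(m,\dots,m)$. They need no ancilla, and $\Phi(U)$ depends on $U$ only through $\psi$, up to a phase. They are superpositions of the type of Gelfand--Tsetlin vectors used by Chen \cite{chen}, with $m$ and the amplitudes adapted to our problem.

\subsection{The minimal variance}

Combining (\ref{eq:sandwich}) and (\ref{eq:ratio}), we have for all $N,M,d$
\begin{equation}\label{eq:allNM}
\frac{\ve_N+\ve_M-\ve_N\ve_M}{1+\min\{\ve_N,\ve_M,1/8\}}\;\le\;\frac{\Delta^{\rm opt}}{\Delta_0}\;\le\;\ve_N+\ve_M-\ve_N\ve_M .
\end{equation}
Since $\ve_N\le d/(N+d)$, both noises vanish when $\min\{N,M\}/d\to\infty$. Equations (\ref{eq:small}) and (\ref{eq:large}) then give the main result (\ref{eq:main}).

At fixed dimension it takes the form
\[
\Delta^{\rm opt}=(1+o(1))\,C_d\Big(\frac1{N^2}+\frac1{M^2}\Big),\qquad C_d=\frac{2(d-1)\,j_{d-2}^2}{d(d+1)} .
\]
Table \ref{tab:C} lists some values of $C_d$.

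\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$d$ & 2 & 3 & 4 & $\to\infty$\\
\hline
$C_d$ & $j_0^2/3\approx1.93$ & $j_1^2/3\approx4.89$ & $3j_2^2/10\approx7.91$ & $\sim2d$\\
\hline
\end{tabular}
\end{center}
\caption{Coefficient of $N^{-2}+M^{-2}$ in the minimal variance.}\label{tab:C}
\end{table}

In large dimension, entanglement only helps above a threshold. If $N\le N_0$ and the second axis consists of any number $M$ of copies, then (\ref{eq:copies}) is exactly the minimum over all first axes. If $N,M\le N_0$, optimising both axes gains at most a factor $1+d/(\max\{N,M\}+d)$. On the other hand, if $d\to\infty$ and $N/d^2\to\tau>1/2$, then
\[
\frac{\ve_N}{d/(N+d)}\to\frac{8\tau}{(2\tau+1)^2}<1 .
\]
The threshold $N_0\sim d^2/2$ is therefore asymptotically sharp.

\section{Conclusion}\label{sec:concl}

We have optimised the estimation of an overlap over the states that represent the two directions. The variance is governed by one number per axis, its noise, and we have determined the least noise exactly for $N\le N_0$ and to leading order for all larger $N$. The same number accounts for the equal performance of parallel and antiparallel qubits against a parallel reference.

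Two questions remain. We have not shown that (\ref{eq:copies}) is exactly optimal below the threshold when both axes are varied at once; the small factor in (\ref{eq:allNM}) leaves room for a gain. We have also taken the two axes to be prepared independently. Entanglement between them, or sequential uses of $U$ and $V$, define different problems.

\appendix

\section{Reduction to a random walk}\label{app:walk}

Let $\pi_\lambda$ be the irreducible representation of $\mathrm U(d)$ with highest weight $\lambda$, acting on a space $V_\lambda$ of dimension $D_\lambda$. Let $\mathrm U(n)$ be the subgroup that fixes $\psi_0$. Its irreducible representation $W_\mu$ occurs in $V_\lambda$ once if $\lambda$ interlaces $\mu$, and does not occur otherwise. For a unit vector $w\in W_\mu\subset V_\lambda$, the component of $w\otimes\psi_0$ in $V_{\lambda+e_i}$ has squared norm $p_i^+(\lambda)$ (Ref.~\cite{vk}, Sec.~18.2.10; see also Ref.~\cite{chen}). Weyl's dimension formula gives
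\begin{equation}\label{eq:balance}
D_\lambda\,p_i^+(\lambda)=D_{\lambda+e_i}\,p_i^-(\lambda+e_i).
\end{equation}
In particular, $D_\lambda Q_\mu(\lambda,\lambda')$ is symmetric.

Let $\Pi_{\lambda\mu}$ be the projector in $L^2(\mathrm U(d))$ onto the span of the functions $\bra v\pi_\lambda(U)\ket w$, with $v\in V_\lambda$ and $w\in W_\mu$. Under left translations by $\mathrm U(d)$ and right translations by $\mathrm U(n)$, these subspaces are irreducible and pairwise inequivalent. An operator commuting with both actions is therefore a scalar on each of them.

Multiplying $\bra v\pi_\lambda(U)\ket w$ by a component $\psi_s$ of $\psi=U\psi_0$ gives $\bra{v\otimes s}\pi_\lambda(U)\otimes U\ket{w\otimes\psi_0}$. Summing squared norms over $s$ and over a basis of vectors $v$, we find the first of the following identities. The second follows by taking traces and using (\ref{eq:balance}):
\[
\sum_s\bar\psi_s\Pi_{\nu\mu}\psi_s=\sum_ip_i^+(\nu-e_i)\,\Pi_{\nu-e_i,\mu},\qquad
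\sum_s\psi_s\Pi_{\lambda'\mu}\bar\psi_s=\sum_jp_j^-(\lambda'+e_j)\,\Pi_{\lambda'+e_j,\mu}.
\]
Terms that violate interlacing are omitted. Since $\sum_{a\ge0}h_a(U)h_a(U')=|\braket\psi{\psi'}|^2$, composing the two identities yields
\begin{equation}\label{eq:key}
\sum_{a\ge0}h_a\Pi_{\lambda'\mu}h_a=\sum_\lambda Q_\mu(\lambda,\lambda')\,\Pi_{\lambda\mu}.
\end{equation}

Regard $\Psi:U\mapsto\Phi(U)$ as a vector-valued $L^2$ function. By (\ref{eq:personick}),
\begin{equation}\label{eq:loss}
\cL:=\frac nd\,\ve(\Phi)=\min_{L_a}\sum_{a\ge0}\|(L_a-h_a)\Psi\|^2 .
\end{equation}
The Hermitian operators $L_a$ act only on the values of $\Psi$. The weights $P(\lambda,\mu)=\|\Pi_{\lambda\mu}\Psi\|^2$ sum to one, and by Schur--Weyl duality they are supported on admissible $\lambda$.

For the lower bound, take finitely supported antisymmetric functions $\theta_\mu$ and set
\[
X_a=\sum_{\mu,\lambda,\lambda'}\theta_\mu(\lambda,\lambda')\,\Pi_{\lambda'\mu}h_a\Pi_{\lambda\mu}.
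\]
This operator is anti-Hermitian and commutes with $L_a$, so $\mathrm{Re}\,\langle L_a\Psi,X_a\Psi\rangle=0$. Let $\E$ denote the average with weights $P(\lambda,\mu)Q_\mu(\lambda,\lambda')$. By (\ref{eq:key}), we have $\sum_a\langle h_a\Psi,X_a\Psi\rangle=\E\theta$ and $\sum_a\|X_a\Psi\|^2=\E\theta^2$. For the optimal $L_a$, it follows that
\[
0\le\sum_a\|(L_a-h_a+X_a)\Psi\|^2=\cL-2\E\theta+\E\theta^2 .
\]
Maximising over each $\theta_\mu$ shows that $\cL$ is at least a convex combination of values $\cI_\mu(P)$.

Conversely, fix $\mu$ and $P$. Choose one copy of each admissible $V_\lambda$ in $(\C^d)^{\otimes N}$, and an orthonormal basis $\{w\}$ of $W_\mu$. With $\ket{\lambda,w}$ the image of $w$ in $V_\lambda$, take
\[
\Phi=\sum_{\lambda,w}\sqrt{P(\lambda)/\dim W_\mu}\;\ket{\lambda,w}\otimes\ket w .
\]
Put $\alpha_\lambda=P(\lambda)/(D_\lambda\dim W_\mu)$. The components of $\Phi(U)$ in the block $V_\lambda\otimes\mathcal K$ are $\sqrt{\alpha_\lambda}$ times an orthonormal basis of the range of $\Pi_{\lambda\mu}$. Hence $A_0$ equals $\alpha_\lambda$ on this block. By (\ref{eq:key}), the $(\lambda,\lambda')$ blocks of the operators $\E\,h_a\proj{\Phi(U)}$ have total squared norm $\alpha_\lambda\alpha_{\lambda'}D_\lambda Q_\mu(\lambda,\lambda')\dim W_\mu$. Write $J=J(\lambda,\lambda')$ and $J'=J(\lambda',\lambda)$. Then (\ref{eq:personick}) gives
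\[
\cL=1-\sum_{\lambda,\lambda'}\frac{2JJ'}{J+J'}=\sum_{\lambda,\lambda'}\frac{(J-J')^2}{2(J+J')}=\cI_\mu(P).
\]
This proves (\ref{eq:variational}).

\section{A lower bound at finite size}\label{app:lower}

Put $m=|\mu|/n$, which need not be an integer, and $q=N-|\mu|\ge0$. We will show that, for $\mu\ne0$ and every $P$,
\begin{equation}\label{eq:finite}
\cI_\mu(P)\ge\frac{n^2(R-m)}{(n+2m)R^2},\qquad R=\max\Big\{q+d,\ \frac n2+2m\Big\}.
\end{equation}
For $\mu=0$, the only admissible $\lambda$ is $(N,0,\dots,0)$, and $\cI_0=n/(N+d)$ by Appendix \ref{app:upper}. Thus (\ref{eq:finite}) holds in this case too.

\subsection{The drift of the walk}

We describe (\ref{eq:ppm}) by rational generating functions, as Kerov did for transition measures of Young diagrams \cite{kerov}:
\[
G_\lambda(z)=\frac{\prod_k(z-r_k)}{\prod_i(z-\ell_i)}=\sum_i\frac{p_i^+(\lambda)}{z-\ell_i},\qquad
G_\lambda(z)B(z)=\sum_i\frac{p_i^-(\lambda)}{z-\ell_i},
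\]
where
\[
B(z)=\prod_k\Big(1-\frac1{z-r_k}\Big)=1-\sum_k\frac{\beta_k}{z-r_k}.
\]
The $r_k$ are distinct integers, so $\beta_k=\prod_{j\ne k}(1-1/(r_k-r_j))\ge0$. Expanding at infinity gives $\sum_k\beta_k=n$, $\sum_k\beta_kr_k=nm$ and, for admissible $\lambda$, $\sum_ip_i^+\ell_i=q+n$.

Start from an admissible $\lambda$ and make one step $\lambda\to\nu=\lambda+e_i\to\nu-e_j$. Let $X=\ell_i(\nu)$ and $Y=\ell_j(\nu)$. These are nonnegative, and $\E X=q+d$. Let also $Z=\ell_k(\nu)$, where $k$ is drawn from $p^+(\nu)$. Writing $f[x_0,\dots,x_l]$ for divided differences, we have
\begin{align}
\E f(Y)&=\E\Big(f(Z)-\sum_k\beta_kf[Z,r_k]\Big),\label{eq:id1}\\
\E f(Z)-\E f(X)&=-\frac12\sum_{i\ne k}p_i^+p_k^+(\ell_i-\ell_k)^2f[\ell_i,\ell_k,\ell_i+1,\ell_k+1],\label{eq:id2}
\end{align}
where the right side of (\ref{eq:id2}) is evaluated at $\lambda$.

To check these identities, take $f(x)=1/(z-x)$, for which $f[x_0,\dots,x_l]=\prod_i(z-x_i)^{-1}$. Both sides of (\ref{eq:id1}) are then $\E\,G_\nu(z)B(z)$. Next, $G_{\lambda+e_i}(z)=G_\lambda(z)(1+1/(z-1-\ell_i))$, so the left side of (\ref{eq:id2}) is
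\[
G_\lambda(z)+G_\lambda(z)G_\lambda(z-1)-G_\lambda(z-1).
\]
This is minus the covariance of $1/(z-\ell_i)$ and $1/(z-1-\ell_i)$ under $p^+$, which equals the right side. Expanding in $1/z$ extends both identities to polynomials. Hermite interpolation then extends them to all $C^1$ functions.

Now let $g(x)=\gamma\max\{1-x/s,0\}^3$ with $\gamma,s>0$. This function is $C^2$, and $g''$ is nonincreasing and convex. Its third divided differences are therefore nonpositive, and its fourth ones are nonnegative. It follows that $-g[x,y]$ is convex in $y$, and that $f(x)=g(x)-n\,g[x,m]$ has nonpositive third divided differences. By (\ref{eq:id1}) and Jensen's inequality, $\E g(Y)\ge\E f(Z)$. By (\ref{eq:id2}), $\E f(Z)\ge\E f(X)$. Thus
\begin{equation}\label{eq:drift}
\E\,[g(Y)-g(X)]\ge-n\,\E\,g[X,m].
\end{equation}

\subsection{The test function}

Choose $t$, $\gamma$ and $s>m$ by
\[
t=\frac n{n+2m},\qquad\gamma=2t-t^2,\qquad\Big(1-\frac ms\Big)^3=\frac{(1-m/R)^2}{2-t}.
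\]
Then $g(m)=t(1-m/R)^2$. The condition $R\ge n/2+2m$ is equivalent to $1/(2-t)\le1-m/R$, so it ensures that $s\le R$.

Put $\vartheta(x)=1-\sqrt{1-g(x)}$ for $x\ge0$, so that $g=2\vartheta-\vartheta^2$ and $\vartheta(0)=t$. Put $\vartheta(x)=0$ for $x<0$. In (\ref{eq:I}) we take $\theta=\vartheta(Y)-\vartheta(X)$. This is an antisymmetric function of the endpoints of the step, because reversing a step exchanges $X$ and $Y$, and $X=Y$ if the walk does not move. As $\vartheta\ge0$,
\[
2\theta-\theta^2\ge g(Y)-g(X)-2\vartheta(X)^2 .
\]
By (\ref{eq:drift}), the conditional mean of $2\theta-\theta^2$ given $\lambda$ is at least $\E W(X)$, where
\[
W(x)=-n\,g[x,m]-2\vartheta(x)^2 .
\]

For $x\ge s$, we have $W(x)=ng(m)/(x-m)$. This function is convex, and its tangent at $R$ is
\[
T(x)=\frac{nt\,(2R-m-x)}{R^2}.
\]
We claim that $W\ge T$ on $[0,s]$ as well. At $x=0$ there is equality: since $\gamma-2mt^2/n=t$,
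\[
W(0)=\frac nm\big(t-g(m)\big)=T(0).
\]
For $x\in[0,s]$, put $A=1-x/s$ and $b=1-m/s$. Then
\[
-n\,g[x,m]-T(x)=\frac{n\gamma}s(A^2+Ab+b^2)-T(x)
\]
is a quadratic polynomial in $A$ with positive leading coefficient. Its constant term is $W(s)-T(s)\ge0$. Its linear coefficient is $s\,ng(m)[(s-m)^{-2}-(R-m)^{-2}]\ge0$. Its value at $A=1$ is $2t^2$, so it is at least $2t^2A^2$ on $[0,1]$. Finally, the convexity of $1-\sqrt{1-g}$ in $g$ gives $\vartheta(x)\le tA^3$. This proves the claim.

As $T$ is affine and decreasing, $\E W(X)\ge T(q+d)\ge T(R)$ for every admissible $\lambda$. Averaging over $P$ gives (\ref{eq:finite}).

\subsection{Consequences}

Write $\tilde N=N+d=q+d+nm$. There are two cases.
\begin{itemize}
\item[(a)] $R=q+d$, so that $\tilde N=R+nm$.
\item[(b)] $R=n/2+2m>q+d$. Then $m>(n+2)/4$, and (\ref{eq:finite}) reads $\cI_\mu(P)\ge2n^2/(n+4m)^2$.
\end{itemize}

Suppose first that $N\le N_0$, that is, $2\tilde N\le n(n-1)$. We must show that $\cI_\mu(P)\ge n/\tilde N$. In case (a), this follows from
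\[
n(R-m)\tilde N-(n+2m)R^2=m\big[n(n-1)R-n^2m-2R^2\big]\ge nm^2(2R-n)\ge0 .
\]
In case (b), we have $(n+2)/4<m\le N/n<(n-3)/2$, which forces $n\ge9$. Then
\[
(n+4m)^2=m\Big(\frac{n^2}m+8n+16m\Big)<(20n-24)\,m\le2n^2m\le2n\tilde N,
\]
as required. Identical copies attain $n/\tilde N$, so (\ref{eq:small}) is proved.

Now let $N$ be arbitrary and $n\ge14$. In case (a), $R\ge2m$ gives $(R-m)/R^2\ge1/(R+2m)$. By the inequality of arithmetic and geometric means,
\[
(n+2m)(R+2m)=(n+2m)\big(\tilde N-(n-2)m\big)\le\frac{(2\tilde N+n(n-2))^2}{8(n-2)}\le\frac{(2N+d^2)^2}{8(n-2)} .
\]
Hence $\cI_\mu(P)\ge8n^2(n-2)/(2N+d^2)^2$. In case (b), $m\le N/n$ gives $\cI_\mu(P)\ge n^4/[2(2N+d^2)^2]$. This is at least as large, because $n^2\ge16(n-2)$. Therefore
\[
\ve_N\ge\frac{8\,d(d-1)(d-3)}{(2N+d^2)^2}\qquad(d\ge15),
\]
which is the lower bound in (\ref{eq:large}) for $d\to\infty$.

\section{The lower bound at fixed dimension}\label{app:fixed}

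Fix $d$ and write $j=j_{n-1}$. Consider axes $\Phi_N$ for which $N^2\cL\to\Lambda<\infty$ along a subsequence, with $\cL$ as in (\ref{eq:loss}). We will show that $\Lambda\ge2nj^2$. This is the lower bound in (\ref{eq:large}).

The argument combines an inequality of van Trees type \cite{gl} with the Faber--Krahn inequality. Dirichlet eigenvalues also govern related problems in port-based teleportation \cite{pbt}, unitary estimation \cite{yym} and multiphase estimation \cite{gdd}.

Choose an orthonormal basis $\ket0=\psi_0,\ket1,\dots,\ket n$. Let $K_1,\dots,K_{2n}$ be the matrices $\ket0\bra k+\ket k\bra0$ and $\mathrm i\ket k\bra0-\mathrm i\ket0\bra k$, for $1\le k\le n$. Complete them to a basis of Hermitian matrices by matrices commuting with $\proj0$. The numbers $p_i=\tr K_i\varrho$ are coordinates on the density matrices $\varrho$.

Let $\bar K_i=N^{-1}\sum_{l=1}^NK_i^{(l)}$. Average the reduced states of $\Phi_N$ over all ordered choices of a fixed number of qudits. Along a further subsequence, these averages converge to a consistent, permutation-invariant family. By the quantum de Finetti theorem \cite{hm}, this family is a mixture of tensor powers. Thus there is a probability measure $\omega$ on density matrices such that
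\begin{equation}\label{eq:definetti}
\bra{\Phi_N}\bar K_{i_1}\cdots\bar K_{i_l}\ket{\Phi_N}\to\int p_{i_1}\cdots p_{i_l}\,d\omega
\end{equation}
for every monomial.

Let $\partial_iF(U)=\frac d{d\tau}F(Ue^{\mathrm i\tau K_i})|_{\tau=0}$ and $\cD_i=(\mathrm iN)^{-1}\partial_i$. The operators $\cD_i$ are symmetric and commute with the $L_a$. For any vector $\chi$, they map $U^{\otimes N}\chi$ to $U^{\otimes N}\bar K_i\chi$. Every monomial in the $\cD_i$ therefore has bounded norm when applied to $\Psi$. We also have
\begin{equation}\label{eq:gram}
[\cD_k,h_a]=\frac{\partial_kh_a}{\mathrm iN},\qquad\sum_a\partial_ih_a\,\partial_kh_a=2\delta_{ik}\quad(i\le2n,\ \text{all }k).
\end{equation}

Let $f=(f_1,\dots,f_{2n})$ be real polynomials in all the coordinates $p_i$, and write $\mathrm{div}f=\sum_{i\le2n}\partial f_i/\partial p_i$. Fix an ordering of their monomials and set
\[
X_a=\sum_{i\le2n}(\partial_ih_a)\,f_i(\cD).
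\]
Reordering factors costs $O(1/N)$, so $\|(X_a^\dagger-X_a)\Psi\|=O(1/N)$. By (\ref{eq:definetti}) and (\ref{eq:gram}),
\[
\sum_a\|X_a\Psi\|^2\to2\int|f|^2d\omega,\qquad
\mathrm iN\sum_a\langle\Psi,[L_a-h_a,X_a]\Psi\rangle\to2\int\mathrm{div}f\,d\omega .
\]
For the optimal $L_a$, the Cauchy--Schwarz inequality bounds the modulus of the last sum by
\[
\sqrt\cL\,\Big[\Big(\sum_a\|X_a\Psi\|^2\Big)^{1/2}+\Big(\sum_a\|X_a^\dagger\Psi\|^2\Big)^{1/2}\Big].
\]
In the limit, $(\int\mathrm{div}f\,d\omega)^2\le2\Lambda\int|f|^2d\omega$, and hence
\begin{equation}\label{eq:fisher}
\int\big(2\,\mathrm{div}f-|f|^2\big)\,d\omega\le2\Lambda .
\end{equation}
By polynomial approximation in $C^1$ on the compact set of density matrices, this holds for all smooth $f$.

To choose $f$, write
\[
\varrho=\begin{pmatrix}x&z^\dagger/2\\ z/2&\varrho'\end{pmatrix}.
\]
The coordinates $p_1,\dots,p_{2n}$ are the real and imaginary parts of $z\in\C^n$. Positivity requires $zz^\dagger\le4x\varrho'$. Fix $\delta>0$ and a value $(x_0,\varrho_0')$ of the diagonal blocks. Let $\Omega$ be the image of the open unit ball of $\C^n$ under $(4x_0\varrho_0'+\delta)^{1/2}$. For $(x,\varrho')$ near $(x_0,\varrho_0')$, all allowed $z$ lie in a fixed compact subset of $\Omega$. The volume of $\Omega$, relative to the unit ball, is
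\[
\det(4x_0\varrho_0'+\delta)\le\Big(\frac{4x_0(1-x_0)}n+\delta\Big)^n\le\Big(\frac1n+\delta\Big)^n .
\]
The Faber--Krahn inequality states that the ball has the least first Dirichlet eigenvalue among domains of a given volume \cite{henrot}. For the unit ball of $\mathbb R^{2n}$, this eigenvalue is $j^2$. The first eigenvalue of $\Omega$ is therefore $\lambda_\Omega\ge j^2/(1/n+\delta)$.

Let $\varphi>0$ be the corresponding eigenfunction. The field $f=-2\nabla\log\varphi$ is smooth in $\Omega$ and satisfies $2\,\mathrm{div}f-|f|^2=4\lambda_\Omega$. We multiply it by a cutoff equal to one near the compact subset above. We then patch finitely many such fields with a smooth partition of unity in the variables $(x,\varrho')$. The divergence does not act on the partition, and $-|f|^2$ is concave. The resulting field thus satisfies
\[
2\,\mathrm{div}f-|f|^2\ge\frac{4j^2}{1/n+\delta}
\]
at every density matrix. Inserting it in (\ref{eq:fisher}) and letting $\delta\to0$ gives $\Lambda\ge2nj^2$.

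\section{Axes that attain the bounds}\label{app:upper}

Take $\mu=(m,\dots,m)$, with $m$ an integer such that $\kappa:=q-m\ge0$, where $q=N-nm$. Then $W_\mu$ is one-dimensional, so the axis constructed in Appendix \ref{app:walk} needs no ancilla. The walk moves on the vectors
\[
\lambda^{(k)}=(q+k,m,\dots,m,m-k),\qquad k\ge0,
\]
which are admissible for $k\le m$. With $t_k=\kappa+2k+n$, Eq.~(\ref{eq:ppm}) gives the probabilities of the moves $k\to k\pm1$:
\[
b_k^+=\frac{(k+n)(\kappa+k+n)}{t_k(t_k+1)},\qquad b_k^-=\frac{k(\kappa+k)}{t_k(t_k-1)},\qquad b_0^-=0 .
\]
Consequently, with $P_{m+1}=0$,
\begin{equation}\label{eq:line}
\cI_\mu(P)=\sum_{k=0}^m\frac{(b_k^+P_k-b_{k+1}^-P_{k+1})^2}{b_k^+P_k+b_{k+1}^-P_{k+1}} .
\end{equation}
Identical copies are the case $m=0$. They have $\cI_0=b_0^+=n/(N+d)$, and hence noise $d/(N+d)$.

\subsection{Fixed dimension}

Let $m=\lfloor N/(2n)\rfloor$, so that $mq\sim N^2/(4n)$. Define
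\[
F(y)=y^{-(n-1)/2}J_{n-1}(j\sqrt y),\qquad j=j_{n-1}.
\]
This function is entire. It satisfies $F(1)=0$ and $(y^nF')'=-(j^2/4)\,y^{n-1}F$.

Put $y_k=k(\kappa+k)/(mq)$, so that $y_0=0$ and $y_m=1$. The weights
\[
D_k=t_k\,\frac{(k+n-1)!}{k!}\,\frac{(\kappa+k+n-1)!}{(\kappa+k)!}
\]
satisfy $D_kb_k^+=D_{k+1}b_{k+1}^-$. We choose $P_k\propto D_kF(y_k)^2$ for $0\le k\le m$. Using $(J-J')^2/(J+J')\le2(\sqrt J-\sqrt{J'})^2$ in (\ref{eq:line}), we get
\[
\cI_\mu(P)\le\frac{2\sum_{k<m}D_kb_k^+\,[F(y_{k+1})-F(y_k)]^2}{\sum_{k\le m}D_kF(y_k)^2}.
\]
For any $\delta>0$, uniformly in $\delta m\le k\le m$,
\[
D_k\sim(mq)^ny_k^{n-1}(y_{k+1}-y_k),\qquad D_kb_k^+\sim\frac{(mq)^{n-1}y_k^n}{y_{k+1}-y_k}.
\]
The terms with $k<\delta m$ make up a fraction $O(\delta)$ of either sum. Both sums are therefore Riemann sums, and
\[
\cI_\mu(P)\le(1+o(1))\,\frac2{mq}\,\frac{\int_0^1y^nF'^2\,dy}{\int_0^1y^{n-1}F^2\,dy}=(1+o(1))\frac{j^2}{2mq}=(1+o(1))\frac{2nj^2}{N^2}.
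\]
Multiplying by $d/n$ gives the upper bound in (\ref{eq:large}) at fixed $d$.

\subsection{Growing dimension}

Let $n\to\infty$ with $N>N_0$. If $2N/n^2\to1$, identical copies attain (\ref{eq:large}). Passing to a subsequence, we may thus assume that $2N\ge(1+\delta)n^2$ for some fixed $\delta>0$. Choose $m=\lfloor(2N-n^2)/(4n)\rfloor$. Then
\[
n=O(m),\qquad q\sim\frac{2N+n^2}4,\qquad n+2m\sim\frac{2N+n^2}{2n},
\]
and $t_k=q\,(1+O(1/n))$ for $k\le m$. Let $w=\lceil m/\sqrt n\,\rceil$. We take
\[
P_k=\frac2w\sin^2\frac{\pi(m-k)}w\quad\text{for }m-w\le k\le m,
\]
and $P_k=0$ otherwise.

For $m-w\le k<m$, abbreviate $b=b_k^+$ and $b'=b_{k+1}^-$. Uniformly in this range,
\[
b\sim\frac{m+n}q,\qquad b'\sim\frac mq,\qquad b-b'\sim\frac nq .
\]
The last relation follows from $(t_k+1)b_k^+=(t_k-1)b_k^-+n$ and $b_{k+1}^--b_k^-=O(1/q)$. With $J=bP_k$ and $J'=b'P_{k+1}$, we have the identity
\[
(b+b')(J-J')=(b-b')(J+J')+2bb'(P_k-P_{k+1}).
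\]
Since $b\ge b'$ for large $n$, it implies
\[
\frac{|J-J'|}{\sqrt{J+J'}}\le\frac{b-b'}{b+b'}\sqrt{J+J'}+2\sqrt{2b'}\,\big|\sqrt{P_k}-\sqrt{P_{k+1}}\big| .
\]
Moreover, $\sum_k(\sqrt{P_k}-\sqrt{P_{k+1}})^2\le2\pi^2/w^2$. The triangle inequality in $\ell^2$ now gives
\[
\sqrt{\cI_\mu(P)}\le(1+o(1))\frac n{\sqrt{q(n+2m)}}+O\Big(\frac1w\sqrt{\frac mq}\Big).
\]
The second term is $O(n^{-1/2})$ times the first. Hence $\cI_\mu(P)\le(1+o(1))\,8n^3/(2N+n^2)^2$, which completes the proof of (\ref{eq:large}).

\end{document}
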